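\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\uh}{{\upharpoonright}}

\begin{document}

\title[Complexity of complexity with an oracle]{Complexity of complexity and strings of maximal complexity relative to an arbitrary oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of G\'acs, in the tight form due to Beigel et al.\ and to Bauwens and Shen, computing the Kolmogorov complexity $C(x)$ from an $n$-bit string $x$ may require $\log n-O(1)$ bits of advice. We ask what an oracle must know to reduce this amount. Let $f$ be any function with a computable approximation that changes $O(n)$ times on $n$-bit inputs. We prove that if, with some oracle, $g$ bits of advice suffice for $C$ on all strings of length $cn$, then $g+O(1)$ bits suffice for $f$ on all strings of length $n$. The constants depend only on $f$. The same holds for prefix complexity.

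\smallskip
Solovay and Miller showed that neither plain incompressibility nor any other co-enumerable property occurring at all lengths guarantees maximal prefix complexity. We prove that the theorems of G\'acs, Solovay and Miller fail for the same oracles and to the same extent.

\smallskip
Finally, an oracle that needs only $g$ bits of advice for $C$ on $n$-bit strings computes the first $m\le n/c$ bits of Chaitin's $\Omega$ with $g+O(2^gm/n)+O(1)$ bits of advice, and the middle term is optimal. For regular bounds up to order $\log\log n$, guessing the complexity of one string is therefore exactly as hard as guessing the whole $n$-bit prefix of $\Omega$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $C(x)$ and $K(x)$ be the plain and prefix Kolmogorov complexities of a binary string $x$; a superscript $A$ means that the decompressor may use the oracle $A$. (See~\cite{DH} for definitions and for the standard facts used below.) The difficulty of guessing a function $f$ with the help of $A$ is measured by
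\[
 H_f^A(n)=\max_{|p|=n} C^A(f(p)\,|\,p).
\]
Up to $O(1)$, this is the logarithm of the number of candidates one has to enumerate to be sure that $f(p)$ is among them. Without an oracle, G\'acs~\cite{Gacs} proved that $H_C(n)\ge\log n-\log\log n-O(1)$. The exact value $\log n+O(1)$ follows from Beigel et al.~\cite{Beigel}, and Bauwens and Shen~\cite{BS} obtained it by a game argument.

With an oracle, two facts are known from~\cite{Beigel}. The function $H_C^A$ is bounded exactly when $A$ computes the halting problem, and for some incomplete enumerable $A$ it grows more slowly than every unbounded non-decreasing computable function. (The function being guessed is always the unrelativized complexity.) We study all growth rates between $O(1)$ and $\log n$.

\smallskip
Call $f$ \emph{linearly approximable} if $f(p)=\lim_u f_u(p)$ for a computable approximation that changes its value $O(|p|)$ times. Both $C$ and $K$ are such functions. In Section~\ref{sec:hardest} we show that they are the hardest ones: for every such $f$ there is a $c$ with
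\[
 H_f^A(n)\le H_C^A(cn)+O(1)
\]
for all $A$ and $n$, and likewise for $K$.

\smallskip
Section~\ref{sec:maximal} concerns the deficiency $d_K(x)=|x|+K(|x|)-K(x)$. Solovay~\cite{Solovay} found strings of maximal plain complexity whose deficiency is about $\log\log|x|$. Miller~\cite{Miller} found such deficiencies in every co-enumerable set that has a string of each length; see~\cite{BS,Bauwens} for sharper bounds. We show that an $A$-co-enumerable set of strings with small deficiency is as useful as short advice for $C$. So the theorems of G\'acs, Solovay and Miller all measure the same property of an oracle (Corollary~\ref{cor:equiv}).

\smallskip
In Section~\ref{sec:omega} we compare this property with knowledge of the halting probability $\Omega$. Two consequences are:
\begin{itemize}
\item the bound $\log n-O(1)$ survives every oracle relative to which the prefixes of $\Omega$ have linear complexity;
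\item an oracle that lowers the bound to $0.99\log n$ must determine the first $m$ bits of $\Omega$ up to $O(\log m)$ bits.
\end{itemize}
For slowly growing bounds we get an exact characterization in terms of $\Omega$. For faster ones we get only a necessary condition. Section~\ref{sec:tight} shows that the main term in this condition is optimal, and that the second implication above cannot be reversed.

\smallskip
The proofs use two older ideas. Paying for our descriptions with those of the opponent is the accounting of the game in~\cite{BS}, which follows Kalinina~\cite{Kalinina} and Muchnik's game technique. Keeping only the hypotheses that agree with all enumerated lists is the method of the nonspeedup and cardinality theorems~\cite{BGGO,Kummer}.

The constants in the theorems do not depend on the oracle, so the theorems also apply to finite conditions of any length. We fix computable non-increasing approximations $C_t$ and $K_t$ to $C$ and $K$, with finite values.

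\section{Complexity is the hardest function to guess}\label{sec:hardest}

\begin{theorem}\label{th:main}
For every linearly approximable $f$ there is an integer $c$ such that for all oracles $A$ and all $N$,
\[
 H_f^A(\lfloor N/c\rfloor)\le H_C^A(N)+O(1).
\]
\end{theorem}

For each $p$ we want a string whose approximate complexity drops whenever $f_u(p)$ changes. The string need not be known in advance, and its complexity may also drop for other reasons. The following game produces it.

\subsection{A game with signals}

The game has positive integer parameters $a$ and $s$. The board has $4^{(a+1)s}$ columns, and each column holds one black token at a non-negative integer height. Black may lower his tokens at any time. At most $s$ times he may also give a \emph{signal}.

After each signal White selects some columns. In a selected column whose black token is at height $v$ she puts a white token at height $v-a$. For this token she must name $2^{2a+1}$ \emph{sponsors}: columns whose black tokens are at height at most $v$. No column may be a sponsor twice.

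White wins if some column is selected after every signal.

\subsection{White's strategy}

White keeps a set of \emph{active} columns, initially all of them. After a signal she sorts the active columns by the height of their black tokens and cuts the list into groups of $4^{a+1}$. In each group she selects a highest column and takes its sponsors from the rest of the group; this is possible since $4^{a+1}-1\ge2^{2a+1}$. Only the selected columns remain active.

Sponsors become inactive, so none is used again. Each signal divides the number of active columns by $4^{a+1}$, so some column stays active forever. We call it a \emph{survivor}. Thus this computable strategy wins.

\subsection{Proof of Theorem~\ref{th:main}}

Let $f_u(p)$ change at most $b|p|$ times. The constant $a$ will be chosen below, and $c=2b(a+1)+1$. We may assume $N\ge c$. Put $n=\lfloor N/c\rfloor$ and $s=bn$. For every $p$ of length $n$ we set up a board whose columns are $4^{(a+1)s}$ strings of length $N$ that begin with $p$. There are enough such strings by the choice of $c$. No string appears on two boards.

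The games for different $N$ run in parallel. For a given $N$ we start with $t_0=0$ and proceed in stages $u=1,2,\dots$:
\begin{itemize}
\item Black moves the token in each column $x$ to height $C_{t_{u-1}}(x)$. He gives a signal on every board $p$ with $f_u(p)\ne f_{u-1}(p)$, and White replies.
\item We wait for a time $t_u>t_{u-1}$ such that $C_{t_u}(x)<C_{t_{u-1}}(x)$ for all columns $x$ that White has just selected.
\end{itemize}

First we show that the waiting ends if $a$ is large. A white token at height $i$ has $2^{2a+1}$ sponsors of its own, all of complexity at most $i+a$. There are fewer than $2^{i+a+1}$ such strings. So on all boards together there are fewer than $2^{i-a}$ white tokens at height $i$; in particular there are none with $i<0$. Hence a decompressor can assign a fresh program of length $i$ to $x$ whenever a white token appears at height $i$ in column $x$. This decompressor is computable uniformly in $a$, whether or not the waiting ends. Therefore such a token implies
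\begin{equation}\label{eq:compress}
 C(x)\le i+2\log a+O(1),
\end{equation}
with a constant independent of $a$. Fix $a$ so that the right-hand side is less than $i+a$. Then $C(x)$ is less than the height of the black token, and every stage ends.

Now let $g=H_C^A(N)$. Call a stage $u$ \emph{confirmed} if
\[
 C^A(C_{t_u}(x)\,|\,x)\le g\quad\text{for all $x$ of length $N$.}
\]
Given $N$ and $g$, the confirmed stages can be enumerated with oracle $A$. All sufficiently late stages are confirmed. So for every $p$ of length $n$ the list
\[
 \{f_u(p): u\text{ is confirmed}\}
\]
contains $f(p)$.

This list is short. Suppose that $f_u(p)$ takes distinct values at confirmed stages $u_1<\dots<u_k$. Between any two of them a signal was given on board $p$. Hence a survivor $x$ of this board satisfies
\[
 C_{t_{u_1}}(x)>C_{t_{u_2}}(x)>\dots>C_{t_{u_k}}(x).
\]
Each of these $k$ numbers has complexity at most $g$ given $x$ and $A$, so $k<2^{g+1}$.

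Thus $f(p)$ is determined by $p$, the remainder $N\bmod c$, and the position of $f(p)$ in the enumeration of the list. We write the position with exactly $g+1$ bits, so that it also determines $g$. This gives $C^A(f(p)|p)\le g+O(1)$, as required.

\subsection{Prefix complexity and approximate values}

\begin{theorem}\label{th:prefix}
Theorem~\ref{th:main} remains true with $H_K^A$ in place of $H_C^A$.
\end{theorem}

\begin{proof}
Let Black follow $K_t$ instead of $C_t$, and give a white token at height $i$ the weight $2^{-i}$. Each of its $2^{2a+1}$ sponsors $y$ has $2^{-K(y)}\ge2^{-i-a}$. So the total weight of the white tokens is at most $2^{-a-1}\sum_y2^{-K(y)}\le1$. The Kraft--Chaitin theorem gives~\eqref{eq:compress} for $K$, and the rest of the proof is unchanged.
\end{proof}

At the price of longer strings, very rough guesses suffice.

\begin{theorem}\label{th:approx}
For every linearly approximable $f$ and every integer $k\ge1$ there is a $c$ with the following property. Let $N=(cn)^k$. Suppose that for every $x$ of length $N$ some integer $i$ satisfies $|i-C(x)|\le N^{1-1/k}$ and $C^A(i|x)\le g$. Then $H_f^A(n)\le g+O(1)$.
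\end{theorem}

\begin{proof}
Let $\delta=(cn)^{k-1}$. On the boards for inputs of length $n\ge1$ use strings of length $N$ and the parameter $a'=a+2\delta$ in place of $a$. There are enough strings if $c=b(2a+6)+1$. For each value of $a'$ there are fewer than $2^{i-a'}$ white tokens at height $i$. So there are fewer than $2^i$ in total, and~\eqref{eq:compress} still holds. We may therefore wait at each stage until the black token in every selected column has dropped by more than $2\delta$.

Call $u$ confirmed if for every $x$ of length $N$ some $i$ within distance $\delta$ of $C_{t_u}(x)$ has $C^A(i|x)\le g$. The heights of a survivor at stages separated by a signal differ by more than $2\delta$, so the corresponding numbers $i$ are distinct. We conclude as before.
\end{proof}

\section{Strings of maximal prefix complexity}\label{sec:maximal}

\begin{theorem}\label{th:maximal}
For every linearly approximable $f$ there is a $c$ with the following property. Let $Q$ be an $A$-co-enumerable set that has a string of every length. Then for every $N$ there is an $x\in Q$ with $2^N\le|x|<2^{N+1}$ and
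\[
 d_K(x)\ge H_f^A(\lfloor N/c\rfloor)-O(1).
\]
The $O(1)$-term depends only on $f$ and on the oracle program that enumerates the complement of $Q$.
\end{theorem}

We first derive the equivalence announced in the introduction.

\begin{corollary}\label{cor:equiv}
Let $h\colon\mathbb N\to\mathbb N$ be computable and non-decreasing, with $h(2n)\le h(n)+O(1)$. For every oracle $A$ the following are equivalent:
\begin{enumerate}
\item[(a)] $C^A(C(x)|x)\le h(|x|)+O(1)$ for all $x$;
\item[(b)] $C^A(K(x)|x)\le h(|x|)+O(1)$ for all $x$;
\item[(c)] $H_f^A(n)\le h(n)+O(1)$ for every linearly approximable $f$;
\item[(d)] $d_K(x)\le h(\lfloor\log|x|\rfloor)+O(1)$ for all non-empty $x$ with $C^A(x)\ge|x|$;
\item[(e)] the bound in \textup{(d)} holds for all non-empty strings of some $A$-co-enumerable set that has a string of every length.
\end{enumerate}
\end{corollary}

\begin{proof}
Each of (a), (b), (e) implies (c), by Theorems~\ref{th:main}, \ref{th:prefix} and~\ref{th:maximal} with $N=cn$. Statements (a) and (b) are special cases of (c). Statement (d) implies (e), since the set $\{x:C^A(x)\ge|x|\}$ has the required properties.

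It remains to derive (d) from (b). Let $L=|x|$ and $h_0=h(\lfloor\log L\rfloor)$. By (b), $C^A(K(L)|L)\le h_0+O(1)$. Since $h_0$ is computable from $L$, the same bound holds for $K^A(K(L)|L)$. The Levin--G\'acs formula $K(x)=K(L)+K(x|L,K(L))+O(1)$ says that $K(x|L,K(L))=L-d_K(x)+O(1)$. Hence
\[
 K^A(x|L)\le L-k,\qquad\text{where } k=d_K(x)-h_0-O(1).
\]
If $k>0$, pad such a program to length exactly $L-k$ and put a self-delimiting code of $k$ in front. The result determines $L$, and then $x$. So $C^A(x)\le L-k+2\log k+O(1)$, and $C^A(x)\ge L$ forces $k\le O(1)$.
\end{proof}

One string of length $L$ with small deficiency need not say anything about $K(L)$, because most strings are like that. So we cannot apply Theorem~\ref{th:prefix} one length at a time. Instead we play the game on lengths, and between signals we compress a different part of the strings of each length. Every string is compressed at some point, and that rules out one candidate for $f(p)$.

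\begin{proof}[Proof of Theorem~\ref{th:maximal}]
Let $b$ be as before. Put $c=b(2a+3)+2$, $n=\lfloor N/c\rfloor$ and $s=bn$; again we may assume $n\ge1$. There is one board for each pair $(p,E)$, where $|p|=n$ and $E\subseteq\{0,\dots,s\}$ is a set whose size is a power of two. The columns are integers $L$ with $2^N\le L<2^{N+1}$. Since $n+(s+1)+2(a+1)s\le N$, we can make the boards disjoint.

Let $t_0=0$. Stage $u\ge1$ has two parts.
\begin{itemize}
\item Black moves the token in each column $L$ to height $K_{t_{u-1}}(L)$. He signals on all boards $(p,E)$ with $f_u(p)\ne f_{u-1}(p)$, and White replies. A white token at height $i$ in column $L$ is a request for a prefix description of $L$ of length $i$. Starting from $t=t_{u-1}+1$, we increase $t$ until $K_t(L)<K_{t_{u-1}}(L)$ for all columns just selected.
\item Consider a board $(p,E)$ with $|E|=2^e$ on which the number of signals given so far belongs to $E$, say as its $j$th element. For each active column $L$ of such a board, \emph{mark} for this stage all strings of length $L$ that begin with the $j$th string of length $e$. (Note that $e\le s\le L$.) We continue to increase $t$. Whenever such a column has $K_t(L)=v$ and the pair $(L,v)$ has not been used before, we use it: we request descriptions of length $L+v-e$ for all marked strings of length $L$. The stage ends at the first time $t=t_u$ at which every marked string $x$ satisfies
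\begin{equation}\label{eq:marked}
 |x|+K_t(|x|)-K_t(x)\ge e-a,
\end{equation}
where $e$ is taken from its board.
\end{itemize}

The requests of the first kind have total weight at most $1$, as in Theorem~\ref{th:prefix}. Using a pair $(L,v)$ costs $2^{L-e}\cdot2^{-(L+v-e)}=2^{-v}$, and $v\ge K(L)$. So the requests of the second kind, over all $N$, have total weight at most $\sum_L2\cdot2^{-K(L)}\le2$. By the Kraft--Chaitin theorem, every requested length bounds the corresponding prefix complexity up to an error $2\log a+O(1)$. Fix $a$ larger than this error.

Then the first part of each stage ends. In the second part $K_t(L)$ eventually equals $v=K(L)$, and the pair $(L,v)$ is used now or was used earlier. The height of an active column drops after each signal on its board, so no such signal has been given since that use. Hence the requests were made for the strings that are marked now, and~\eqref{eq:marked} eventually holds. So every stage ends.

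Let $d\ge0$ be the least non-negative integer that bounds $d_K(x)$ for all $x\in Q$ with $2^N\le|x|<2^{N+1}$. Call a stage $u\ge1$ \emph{confirmed} if every string $x$ in this range of lengths with
\[
 |x|+K_{t_u}(|x|)-K_{t_u}(x)>d
\]
lies outside $Q$. Given $N$ and $d$, the confirmed stages are $A$-enumerable, and all late stages are confirmed.

Let $e=d+a+1$. We claim that $f_u(p)$ takes fewer than $2^e$ values at confirmed stages. Otherwise choose $2^e$ confirmed stages with distinct values. The numbers of changes that the approximation of $f(p)$ has made up to these stages are distinct; let $E$ be the set of these numbers. Take a survivor $L$ of the board $(p,E)$ and a string $x\in Q$ of length $L$. If $x$ begins with the $j$th string of length $e$, then $x$ is marked at the $j$th chosen stage. By~\eqref{eq:marked} its approximate deficiency there is at least $e-a>d$. So that stage is not confirmed, a contradiction.

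As in Theorem~\ref{th:main}, the position of $f(p)$ in the list, written with exactly $e$ bits, shows that $C^A(f(p)|p)\le d+O(1)$. Since $d_K\ge-O(1)$, some $x\in Q$ in our range has $d_K(x)\ge d-O(1)$, and the theorem follows.
\end{proof}

\section{What a helpful oracle knows about $\Omega$}\label{sec:omega}

Let $\Omega$ be the halting probability of the optimal prefix machine, and let $\Omega\uh m$ be its first $m$ bits. Let $\Omega_t$ be the contribution of the programs of length at most $t$ that halt within $t$ steps. Recall that $\Omega$ is Martin-L\"of random. Also, once $\Omega_t$ exceeds the number $0.(\Omega\uh m)$, all halting programs of length at most $m$ have appeared. As $K(x)\le2|x|$ for long $x$, this gives
\begin{equation}\label{eq:upper}
 H_K^A(n)\le C^A(\Omega\uh 2n\,|\,n)+O(1).
\end{equation}
The next theorem goes in the other direction.

\begin{theorem}\label{th:omega}
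There is an integer $c$ such that for all $A$, all $N$ and all $m$ with $1\le m\le N/c$,
\[
 C^A(\Omega\uh m\,|\,m,N)\le g+c\,2^g\,\frac mN+c,\qquad\text{where }g=H_C^A(N).
\]
\end{theorem}

\begin{corollary}\label{cor:omega}
Let $A$ be any oracle.
\begin{enumerate}
\item If $\delta>0$ and $C^A(\Omega\uh m|m)\ge\delta m$ for all large $m$, then
\[
 H_C^A(N)\ge\log N-\log(1/\delta)-O(1)
\]
for all large $N$, with an absolute constant.
\item If $\varepsilon>0$ and $H_C^A(N)\le(1-\varepsilon)\log N$ for all large $N$, then $C^A(\Omega\uh m)=O(\log m)$.
\item Let $h$ be as in Corollary~\ref{cor:equiv} and satisfy $h(n^2)\le h(n)+O(1)$. Fix an integer $k\ge1$. Then \textup{(a)--(e)} are also equivalent to each of the following:
\begin{enumerate}
\item[(f)] $C^A(\Omega\uh n|n)\le h(n)+O(1)$ for all $n$;
\item[(g)] for every non-empty $x$, some integer $i$ with $|i-C(x)|\le|x|^{1-1/k}$ has $C^A(i|x)\le h(|x|)+O(1)$.
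\end{enumerate}
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take $m=\lfloor N/c\rfloor$. Then $m$ determines $N$ up to $O(1)$ bits, and the theorem gives $\delta m\le O(2^g)$.

For (2), take $N=m^j$ with a fixed integer $j\ge\max(2,1/\varepsilon)$. Then $2^gm/N\le1$ and $g=O(\log m)$.

For (3), the assumption on $h$ implies $h(n)=O(\log\log n)$. Assume (a) and take $N=m^2$. Then $g\le h(m)+O(1)$ and $2^gm/N=O(1)$, so (f) holds. Conversely, (f) implies (b) by~\eqref{eq:upper}. Finally, (a) implies (g), and (g) implies (c) by Theorem~\ref{th:approx}.
\end{proof}

\textbf{Remark}: Without an oracle, part (1) is the tight form of G\'acs' theorem. Its assumption also holds for almost all oracles. For every oracle that satisfies it, Theorem~\ref{th:maximal} with $f=C$ gives infinitely many $x$ with $C^A(x)\ge|x|$ and $d_K(x)\ge\log\log|x|-O(1)$.

For $h=0$, condition (f) says that $A$ computes $\Omega$. This is the relativized form of Meyer's theorem that a sequence $\omega$ with $C(\omega\uh n|n)=O(1)$ is computable~\cite{Loveland}. So we recover the characterization of bounded $H_C^A$ from~\cite{Beigel}. We also see that incompressibility relative to $A$ guarantees bounded deficiency exactly when $A$ computes the halting problem.

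\begin{proof}[Proof of Theorem~\ref{th:omega}]
A \emph{tree} is a finite non-empty set of strings closed under taking prefixes. A tree has a self-delimiting code with two bits per vertex: traverse it depth first and record which children each vertex has. If $p$ begins with the code of a tree, let $f(p)$ be the longest prefix of $\Omega$ in this tree. Otherwise let $f(p)$ be the empty string.

To approximate $f(p)$, replace $\Omega$ by $\Omega_t$. The value changes only when $\Omega_t$ enters or leaves the dyadic interval of a vertex, which happens at most $|p|$ times. So Theorem~\ref{th:main} applies. It gives constants $c_0,c_1$ such that $C^A(f(p)|p)\le g+c_0$ for all $p$ of length $n=\lfloor N/c_1\rfloor$. Put $\ell=2^{g+c_0+1}$.

Let $T$ consist of the strings $r$ of length $m$ that pass the following test. For every $p$ of length $n$ that begins with the code of a tree of depth at most $m$, the longest prefix $y$ of $r$ in that tree satisfies $C^A(y|p)\le g+c_0$. The set $T$ is $A$-enumerable given $m,N,g$, and it contains $\Omega\uh m$. Moreover, in a tree with at most $n/2$ vertices and depth at most $m$, fewer than $\ell$ leaves can be prefixes of elements of $T$. Indeed, all these leaves have complexity at most $g+c_0$ given $A$ and the same $p$. The following lemma turns this into a bound on $|T|$.

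\begin{lemma}\label{lem:tree}
Let $T\subseteq\{0,1\}^m$, let $\ell$ be a positive integer, and let $0<\varepsilon\le1$. If $|T|\ge\ell\,2^{\varepsilon m}$, then some tree made of prefixes of elements of $T$ has $\ell$ leaves and at most $4\ell/\varepsilon+2(m+1)$ vertices.
\end{lemma}

Choose $c$ so large that $1\le m\le N/c$ implies $m\le n/16$, and put $\varepsilon=16\ell/n$. Then $4\ell/\varepsilon+2(m+1)\le n/2$, so the lemma gives
\[
 |T|<\ell\,2^{16\ell m/n}.
\]
(If $\varepsilon>1$, this inequality is trivial.) Write the position of $\Omega\uh m$ in the enumeration of $T$ with exactly $\log\ell+\lceil16\ell m/n\rceil$ bits. For given $m$ and $N$ this length increases strictly with $g$, so it determines $g$. The theorem follows after increasing $c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Let $n_i$ be the number of prefixes of length $i$ of elements of $T$. Choose $j\le m$ that maximizes $n_j2^{-\varepsilon j}$. Comparison with level $m$ gives $n_j\ge\ell$. Comparison with the earlier levels gives
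\[
 \sum_{i\le j}n_i\le\frac{n_j}{1-2^{-\varepsilon}}\le\frac{2n_j}{\varepsilon}.
\]
List the prefixes of length $j$ in lexicographic order and form $\lfloor n_j/\ell\rfloor\ge n_j/(2\ell)$ disjoint groups of $\ell$ consecutive ones. Each group spans a tree with $\ell$ leaves. A vertex that this tree shares with the tree of another group lies on its leftmost or rightmost path, so there are at most $2(m+1)$ shared vertices in it. The number of its other vertices is at most $(2n_j/\varepsilon)/(n_j/2\ell)=4\ell/\varepsilon$ on average over the groups. So one of the groups gives the required tree.
\end{proof}

\section{The bound is tight}\label{sec:tight}

The term $2^gm/N$ in Theorem~\ref{th:omega} cannot be improved by more than a constant factor and a logarithmic additive term. In the next theorem this term is $O(m/w)$.

\begin{theorem}\label{th:tight}
For every integer $w\ge8$ there is an oracle $A$ such that for all $N\ge w$ and all $m\le N$,
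\[
 H_C^A(N)\le\log(N/w)+O(1)\qquad\text{and}\qquad C^A(\Omega\uh m\,|\,m,N)\ge m/w-O(\log N).
\]
The constants do not depend on $w$.
\end{theorem}

In particular, the dependence on $\delta$ in Corollary~\ref{cor:omega}(1) is optimal.

\begin{proof}
We hide $\Omega$ among the branches of a randomly labelled binary tree. Let $\omega$ and $R$ be infinite sequences. Cut $\omega$ into blocks of $w$ bits, and let $\beta$ be the sequence of the first bits of the blocks. Give each non-empty string $u$ a label $\lambda(u)$ of $w-1$ bits. If $u$ is a prefix of $\beta$, its label is the rest of the $|u|$th block of $\omega$. Otherwise its label is read from a part of $R$ reserved for $u$. Put
\[
 W(u)=u_1\,\lambda(u_1)\,u_2\,\lambda(u_1u_2)\cdots u_{|u|}\,\lambda(u).
\]
Then $W(\beta\uh j)=\omega\uh jw$, and $W$ preserves the lexicographic order on strings of equal length. The oracle $A$ consists of $w$ and the labelling $\lambda$.

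If $\omega$ and $R$ are uniform and independent, then so are $\lambda$ and $\beta$. Hence the function
\[
 \sum_{w\ge8} w^{-2}\Bigl(\sum_U2^{(w-1)(|U|-1)-K(U,\,\lambda|_U)}+\sum_j2^{\,j-K^A(\beta\uh j)}\Bigr)
\]
of $(\omega,R)$ has a finite integral; here $U$ ranges over all trees, and $\lambda,\beta,A$ depend on $w$. Indeed, each inner sum has integral at most $1$ by the Kraft inequality. The function is lower semicomputable, so it is finite at every Martin-L\"of random pair. Take $\omega=\Omega$ and an $R$ that is random relative to $\Omega$. The pair is random by van Lambalgen's theorem, so for all $w,U,j$ we have
\begin{align}
 K(U,\lambda|_U)&\ge(w-1)(|U|-1)-O(\log w),\label{eq:labels}\\
 K^A(\beta\uh j)&\ge j-O(\log w).\label{eq:branch}
\end{align}
The string $\Omega\uh m$ contains the first $\lfloor m/w\rfloor$ bits of $\beta$, so~\eqref{eq:branch} gives the second claim of the theorem.

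For the first claim it suffices, by Theorem~\ref{th:prefix} with $f=C$, to prove $H_K^A(n)\le\log(n/w)+O(1)$ for $n\ge w$. Let $|x|=n$, and let $c_0$ be a constant with $K(x)\le2n+c_0$. Here we take $K_t(x)$ to be the minimum of $2n+c_0$ and the lengths of the programs for $x$ counted in $\Omega_t$. Put $j=\lceil(2n+c_0)/w\rceil$. For each $u$ of length $j$ with $0.W(u)<\Omega$, let $t(u)$ be the first $t$ with $\Omega_t>0.W(u)$. The list of all values $K_{t(u)}(x)$ is $A$-enumerable given $x$. It contains $K(x)$, which arises from $u=\beta\uh j$. We show that it has $O(n/w)$ elements.

Suppose that $u_0<\dots<u_\ell$ give distinct values, where $\ell\ge1$. For each $i\ge1$ the approximation $K_t(x)$ drops at some time $\tau_i$ with $t(u_{i-1})<\tau_i\le t(u_i)$. Then
\[
 0.W(u_{i-1})<\Omega_{\tau_i-1}\le0.W(u_i).
\]
So the binary expansion of $\Omega_{\tau_i-1}$ begins with $W(v_i)$, where $v_i$ is the longest common prefix of $u_{i-1}$ and $u_i$. Order the vertices so that each comes after its left subtree and before its right subtree. In this order $u_{i-1}<v_i<u_i$, so $v_1<\dots<v_\ell$. Let $U$ be the tree of all prefixes of the $v_i$; it has at least $\ell$ vertices.

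The labels of $U$ can be computed from the following data:
\begin{itemize}
\item the string $x$ and the number $w$;
\item $2n+c_0$ bits that say which drops of $K_t(x)$ are the $\tau_i$;
\item the tree $U$ with the vertices $v_i$ singled out, at three bits per vertex.
\end{itemize}
Thus $K(U,\lambda|_U)\le4n+3|U|+O(\log w)$. Together with~\eqref{eq:labels} this gives $(w-4)|U|\le4n+O(w)$. Since $8\le w\le n$, we get $\ell\le|U|=O(n/w)$.
\end{proof}

\textbf{Remark}: An oracle may know nearly all of $\Omega$ and still be almost useless, so the converse of Corollary~\ref{cor:omega}(2) is false. Let $A$ be $\Omega$ with the bits at positions $1,2,4,8,\dots$ replaced by zeros. Then $C^A(\Omega\uh m|m)\le\log m+O(1)$.

Let $f(p)$ be the lexicographically largest string of length $|p|$ that does not exceed $\Omega\uh|p|$ and agrees with $p$ outside these positions; let it be empty if there is none. There are at most $2|p|$ candidates, so $f$ is linearly approximable. Also $f(A\uh n)=\Omega\uh n$. By van Lambalgen's theorem the erased bits form a sequence that is random relative to $A$, whence $H_f^A(2^k)\ge k-O(\log k)$. By Theorem~\ref{th:main},
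\[
 H_C^A(N)\ge\log N-O(\log\log N)
\]
for infinitely many $N$.

\end{document}
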